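# Short proofs of the Bajpai–Velleman theorems on anonymous prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bajpai and Velleman proved that any function on the reals can be predicted from its past, with only countably many errors, by a rule invariant under affine changes of time. They also proved that this fails badly for smooth changes of time. We give short, self-contained proofs of both theorems. The first predictor repeats what happened before whenever the present situation has occurred before, and otherwise follows the Hardin–Taylor rule for an arbitrary well-ordering. The second theorem follows from one explicit series built from binary digits.

## 1. Introduction

Fix a set $S$. A *scenario* is a function $f:\mathbb R\to S$. A *predictor* is a map $P$ from scenarios to scenarios such that $P(f)(x)=P(g)(x)$ whenever $f=g$ on $(-\infty,x)$. We call $P(f)(x)$ the *guess* at $x$, and we call $x$ an *error* if $P(f)(x)\ne f(x)$.

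For a family $T$ of maps $\mathbb R\to\mathbb R$, a predictor is *$T$-anonymous* if
$$P(f\circ t)=P(f)\circ t\qquad\text{for all scenarios } f \text{ and all } t\in T.$$
As in [2], $T_2$ is the group of affine maps with positive slope, and $T_3$ is the set of strictly increasing $C^\infty$ bijections of $\mathbb R$. We work in ZFC.

The paper [2] has two main theorems, numbered 3.6 and 4.3 in the arXiv version. We prove both in full.

**Theorem A** (Bajpai–Velleman). *For every set $S$ there is a $T_2$-anonymous predictor that makes only countably many errors in each scenario.*

**Theorem B** (Bajpai–Velleman). *There are a set $S$ and a scenario $f:\mathbb R\to S$ in which every $T_3$-anonymous predictor guesses correctly at only countably many points.*

### Previous work

Hardin and Taylor [5] constructed a predictor with countably many errors: well-order the scenarios, and guess according to the least one consistent with the past. In [6] they obtained anonymity under shifts.

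The difficulty in Theorem A is that the observed past may fit the least scenario in several places, and these may suggest different guesses. Bajpai and Velleman resolve this with a well-ordering in three tiers: periodic scenarios, other affine-invariant scenarios, and the rest. To show that their guess is well defined, they use two extension lemmas, a lemma on matching periods, and a case analysis involving a commutator and one of its conjugates.

Cox and Elpers [4] extended Theorem A to groups of increasing homeomorphisms whose commutator subgroup acts freely and whose nonidentity elements have at most one fixed point. Their proof keeps the three tiers and the case analysis. These are the only earlier proofs of Theorem A that I know.

For Theorem B, Bajpai and Velleman glue infinitely many flat transition functions along two sequences of rationals with coordinated rates of convergence. They then verify smoothness at the accumulation point, using derivative estimates and a lemma on one-sided derivatives. The negative result has since been extended to infinitely Lipschitz diffeomorphisms [4], to non-quasi-analytic Denjoy–Carleman classes by the same gluing scheme [1], and to analytic maps under the continuum hypothesis [3].

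### What is new

The contribution is the two proofs.

* **Theorem A.** We show that all *earlier* occurrences of a given past are followed by the same value (Lemma 1). This is a short computation about one function, with no well-ordering involved. It lets us treat recurring pasts directly, and for all other pasts the Hardin–Taylor guess is automatically unambiguous. Any well-ordering now works, and no periodic or affine-invariant extensions are needed.
* **Theorem B.** All the required time changes are given by one series, whose smoothness follows from the Weierstrass M-test. No gluing, choice of convergence rates, or analysis at an accumulation point is needed.

Some ingredients are inherited. Rule 2 below and the count of its errors are the argument of [5], as adapted in [2]. The fact that affine maps commute up to a shift is also used in [2]. The plan for Theorem B, which is to force a constant guess on a scenario with countable fibres, comes from [2] as well.

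## 2. Proof of Theorem A

A *situation* is a pair $(f,x)$ consisting of a scenario and a real number. Write $(f,x)\cong(g,p)$ if some $t\in T_2$, called a *witness*, satisfies
$$t(x)=p\qquad\text{and}\qquad f=g\circ t\ \text{ on }(-\infty,x).$$
This is an equivalence relation, because $T_2$ is a group of increasing bijections. Such a witness also works at all earlier times:
$$(f,y)\cong(g,t(y))\quad\text{and}\quad f(y)=g(t(y))\qquad\text{for all } y<x. \tag{1}$$

Call $y$ a *precedent* of $(f,x)$ if $y<x$ and $(f,x)\cong(f,y)$.

**Lemma 1.** *If $y$ and $z$ are precedents of $(f,x)$, then $f(y)=f(z)$.*

*Proof.* Take witnesses $s,t$ with $s(x)=y$ and $t(x)=z$. Both map $(-\infty,x]$ into $(-\infty,x)$ and preserve the values of $f$ on $(-\infty,x)$. Hence so do $a=t\circ s$ and $b=s\circ t$. Since
$$f(a(x))=f(t(y))=f(y)\qquad\text{and}\qquad f(b(x))=f(s(z))=f(z),$$
it suffices to prove that $f(a(x))=f(b(x))$.

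The maps $a$ and $b$ have the same slope $\lambda>0$, so $b(u)=a(u-e)$ for some constant $e$. If $e=0$ we are done, so by symmetry assume $e>0$. Then
$$f(u)=f(b(u))=f(a(u-e))=f(u-e)\qquad\text{for all } u<x.$$
For either choice of $c\in\{a,b\}$, taking $u=c(x)$ gives
$$f(c(x))=f(c(x)-e)=f\bigl(c(x-e/\lambda)\bigr)=f(x-e/\lambda).$$
The last expression does not depend on $c$. ∎

**The predictor.** Fix any well-ordering $\prec$ of the scenarios. Define $P(f)(x)$ as follows.

* **Rule 1.** If $(f,x)$ has a precedent $y$, guess $f(y)$.
* **Rule 2.** Otherwise, take the $\prec$-least $g$ such that $(f,x)\cong(g,p)$ for some $p$, and guess $g(p)$.

**The guess is well defined and depends only on the $\cong$-class.** Rule 1 is unambiguous by Lemma 1. By (1), a witness between two situations carries each precedent of the first to a precedent of the second, with the same value in $S$. So equivalent situations fall under the same rule, and under Rule 1 they receive the same guess.

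In Rule 2, $g$ exists because $f$ itself is a candidate. The point $p$ is unique: if $p<p'$ both qualified, then $(g,p')$ would have the precedent $p$, so the equivalent situation $(f,x)$ would fall under Rule 1. By their definitions, $g$ and $p$ depend only on the class of $(f,x)$.

**$P$ is a $T_2$-anonymous predictor.** If $f=g$ on $(-\infty,x)$, then the identity witnesses $(f,x)\cong(g,x)$, so $P(f)(x)=P(g)(x)$. Every $t\in T_2$ witnesses $(f\circ t,x)\cong(f,t(x))$, so $P(f\circ t)(x)=P(f)(t(x))$.

It remains to count the errors in a fixed scenario $f$.

**Rule 1 makes at most two errors.** Suppose $(f,x')$ has a precedent $y$, and let $t$ witness $(f,x')\cong(f,y)$. Consider any $x<x'$ with $t(x)\ne x$. By (1), we have $(f,x)\cong(f,t(x))$ and $f(x)=f(t(x))$. At the later of the two times $x$ and $t(x)$, the earlier one is a precedent, so the guess there is $f(x)$. Equivalent situations receive the same guess, so $x$ is not an error.

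Since $t$ is affine and is not the identity, it has at most one fixed point. Thus at most one error precedes any time $x'$ at which Rule 1 applies, and Rule 1 cannot make three errors.

**The errors of Rule 2 are well ordered.** Let $x<x'$ be errors of Rule 2, and let $g$ and $g'$ be the scenarios selected at these times. Let $t$ witness $(f,x')\cong(g',p')$. By (1),
$$(f,x)\cong(g',t(x))\qquad\text{and}\qquad f(x)=g'(t(x)).$$
The first statement gives $g\preceq g'$. If $g=g'$, the guess at $x$ would be $g'(t(x))=f(x)$, although $x$ is an error. Hence $g\prec g'$. So there is no infinite decreasing sequence of Rule 2 errors.

The set of all errors is therefore well ordered by $<$. Choosing a rational between each non-maximal error and the next error shows that this set is countable. This proves Theorem A. ∎

## 3. Proof of Theorem B

Fix a nondecreasing $C^\infty$ function $\beta$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. For example, integrate a nonnegative smooth bump of total mass $1$ supported in $[-1,0]$.

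Write each real number in binary as $z=\lfloor z\rfloor+\sum_{n\ge1}d_n2^{-n}$ with $d_n\in\{0,1\}$, using the terminating expansion when there is one. Define
$$t_z(x)=x+\lfloor z\rfloor+\sum_{n\ge1}d_n2^{-n}\beta(nx). \tag{2}$$
For each $k\ge0$, the $k$th derivative of the $n$th summand is bounded in absolute value by $2^{-n}n^k\sup|\beta^{(k)}|$, which is summable in $n$. So $t_z$ is $C^\infty$. Moreover $t_z'\ge1$, so $t_z\in T_3$. Clearly $t_z(0)=z$.

Let $\Gamma$ be the group of bijections of $\mathbb R$ generated by the maps $t_q$ with $q$ a dyadic rational. It is countable, since it has countably many generators. Let $S$ be the set of $\Gamma$-orbits, and let $f(x)=\Gamma x$ be the orbit of $x$.

If $x<0$, then $\beta(nx)=0$ for all $n\ge 1/|x|$. Hence $t_z(x)=t_q(x)\in\Gamma x$, where $q$ is a sufficiently long binary truncation of $z$. Thus $f\circ t_z=f$ on $(-\infty,0)$ for every real $z$. Every $T_3$-anonymous predictor $P$ therefore satisfies
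$$P(f)(z)=P(f)(t_z(0))=P(f\circ t_z)(0)=P(f)(0).$$
So $P$ guesses the same orbit at all times, and it is correct only at the countably many points of that orbit. This proves Theorem B. ∎

The proof uses anonymity only under the maps (2). These are diffeomorphisms whose derivatives of every positive order are bounded; compare the negative theorem of [4].

## 4. A complement: other groups

This section is not needed for Theorems A and B. It shows that the argument of Section 2 also proves the positive theorem of Cox and Elpers, without using their hypothesis on the number of fixed points. They work on an arbitrary open interval, which is order-isomorphic to $\mathbb R$.

A group *acts freely* if no nonidentity element has a fixed point. Like [4], we use Hölder's theorem in the following form (see [4, Section 2]): *a group of increasing homeomorphisms of $\mathbb R$ that acts freely is abelian.*

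**Proposition 2.** *Let $G$ be a group of increasing homeomorphisms of $\mathbb R$ whose commutator subgroup $[G,G]$ acts freely. For every $S$ there is a $G$-anonymous predictor that makes only countably many errors in each scenario.*

*Proof.* Replace $T_2$ by $G$ in Section 2. Only two steps used that the maps are affine.

*Lemma 1.* With $a$ and $b$ as before, put $\tau=a^{-1}b\in[G,G]$. If $\tau$ is the identity, we are done. Otherwise $\tau$ has no fixed point, so by continuity and symmetry we may assume that $\tau(u)<u$ for all $u$. For $u<x$ we get
$$f(u)=f(b(u))=f(a\tau(u))=f(\tau(u)).$$
For $c\in\{a,b\}$, both $c(x)$ and $c^{-1}\tau c(x)$ are less than $x$, so
$$f(c(x))=f(\tau c(x))=f(c^{-1}\tau c(x)).$$
Since $[G,G]$ is normal and abelian, $b^{-1}\tau b=\tau^{-1}(a^{-1}\tau a)\tau=a^{-1}\tau a$. Hence $f(a(x))=f(b(x))$, as required.

*The errors of Rule 1.* Let $t$ witness $(f,x')\cong(f,y)$ with $y<x'$. Every $x\in(y,x')$ satisfies $t(x)<y<x$, so the argument of Section 2 shows that $x$ is not an error. Each Rule 1 error is therefore the right endpoint of a nonempty open interval containing no errors. These intervals are pairwise disjoint, so there are countably many. The errors of Rule 2 are well ordered, and hence countable, as before. ∎
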